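\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Df}{\mathrm{Df}}
\newcommand{\ncDef}{\mathrm{ncDef}}
\newcommand{\modu}{\textrm{mod--}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[LEM]{Remark}

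\begin{document}

\title[Ind-representing non-commutative deformations]{Short proofs of ind-representability for non-commutative deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Bodzenta and A.~Bondal proved that non-commutative deformations of a fully faithful exact functor are ind-represented by the extension closure of its image. We derive this theorem from the spectral sequence of a single morphism, regarded as a filtered complex.

We also give short proofs of its two companions. For a simple collection, we obtain the required projective generators as objects of maximal length with a given top. For a contraction with one-dimensional fibers, we find the composition factors of a sheaf in the null-category by extending the sheaf by a point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proofs of the representability theorems of categorified non-commutative deformation theory.

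O.~A.~Laudal studied deformations of a finite family of modules over non-commutative Artinian bases and constructed a hull for them \cite{Lau}. Y.~Kawamata treated \emph{simple collections} in a $\kk$-linear abelian category $\zZ$, that is, tuples $(Z_1,\ldots,Z_n)$ with $\dim\Hom(Z_i,Z_j)=\delta_{ij}$, by means of iterated non-split extensions \cite{Kaw}. A.~Bodzenta and A.~Bondal \cite{BB} took an abelian category as the base, and an exact functor from it to $\zZ$ as a flat family. Their bases form the category $\Df_n$ of Deligne finite categories with $n$ simple objects. It lies in a larger category $\wt{\Df}_n$, where projective generators are not required. In this setting the deformation functor is ind-representable.

\medskip
\noindent\textbf{Theorem A.} \textit{(see Theorem \ref{thm_A})
For a simple collection $(Z_1,\ldots,Z_n)$ with $\Ext^1(\bigoplus Z_i,\bigoplus Z_i)$ of finite dimension, the extension closure of the $Z_i$ belongs to $\wt{\Df}_n$ and ind-represents $\ncDef_{(Z_1,\ldots,Z_n)}$.}
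\medskip

The general result of \cite{BB} concerns an arbitrary exact functor in place of a collection, and has no finiteness assumptions.

\medskip
\noindent\textbf{Theorem B.} \textit{(see Theorem \ref{thm_B})
If an exact functor $\zeta\colon\aA\to\zZ$ of abelian categories is fully faithful, then $\ncDef_\zeta$ is ind-represented by the extension closure of $\zeta(\aA)$ in $\zZ$.}
\medskip

The substance of Theorem B is that objects with a filtration of a given length and factors in $\zeta(\aA)$ form an abelian category. That the extension closure of a simple collection is abelian goes back to C.~M.~Ringel \cite{Rin}. The general statement is due to L.~Positselski \cite[Lemma 7.1, Proposition 7.2]{Pos} and to Bodzenta and Bondal \cite[Section 5]{BB}. Both argue by induction on the length; in \cite{BB} this takes two lemmas on kernel and cokernel pairs of subcategories and a double induction. We replace all of it by one observation. A morphism of filtered objects is a filtered two-term complex, and the pages of its spectral sequence cannot leave $\zeta(\aA)$. It is of course a familiar principle that a spectral sequence stays in a subcategory closed under kernels and cokernels. Here it treats the kernel, the cokernel and the bound on the length at once. The remaining step is formal and is the same as in \cite{BB}.

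For Theorem A, these abelian categories must also have projective generators. This is a case of a theorem of P.~Gabriel \cite{Gab}. The proof in \cite[Section 4.2]{BB} builds the generator by successive universal extensions (\emph{cf.} K.~Bongartz \cite{Bon}) and checks projectivity with the radical functor and superfluous subobjects. We need no construction: an object of maximal length with the right top is projective. The idea that non-split extensions by simple objects preserve the top, and so must terminate, appears in the work of C.~Paquette \cite[Theorem 2.6]{Paq}, who assumes that a generator is given; compare also \cite{Kaw}. We get termination from a dimension count.

The geometric application comes from flops, which Y.~Toda \cite{Tod} and W.~Donovan and M.~Wemyss \cite{DW} related to deformations of the contracted curves. Let $f\colon X\to Y$ be a proper morphism of Noetherian $\kk$-schemes with fibers of dimension at most one and $R^1f_*\oO_X=0$. Let $C$ be a one-dimensional fiber over a closed $\kk$-point, with one-dimensional components $C_1,\ldots,C_n$. The \emph{null-category} $\mathscr{A}_f$ consists of the coherent sheaves $F$ with $Rf_*F=0$. Those supported on $C$ form the subcategory $\mathscr{A}_{f,C}$.

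\medskip
\noindent\textbf{Theorem C.} \textit{(see Theorem \ref{thm_C})
The category $\mathscr{A}_{f,C}$ belongs to $\wt{\Df}_n$ and ind-represents $\ncDef_{(\oO_{C_1}(-1),\ldots,\oO_{C_n}(-1))}$.}
\medskip

In \cite{BB} it is also assumed that $X$ and $Y$ are normal and that $f_*\oO_X=\oO_Y$. The main point is that the $\oO_{C_i}(-1)$ are the only simple objects. Two proofs of this are given in \cite[Section 7.3]{BB}. One passes to the completion of $Y$, studies a projective generator on the reduced fiber, and contracts all components but one. The other uses M.~Van den Bergh's classification of simple perverse sheaves \cite[Proposition 3.5.7]{VdB}. Both rest on Van den Bergh's tilting bundles. We instead take a non-split extension of a skyscraper by the given sheaf, and look at the subsheaf generated by its only section. The use of a section to recognise a structure sheaf is borrowed from S.~Katz's study of stable sheaves with $\chi=1$ \cite[Proposition 3.3]{Kat}, which follows S.~Hosono, M.-H.~Saito and A.~Takahashi \cite{HST}.

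\medskip
\textbf{Structure of the paper.} Theorem B is proved in Section \ref{sec_functor}, Theorem A in Section \ref{sec_collection} and Theorem C in Section \ref{sec_null}. We take the definitions from \cite{BB} and recall them as needed. The proofs use none of the results of \cite{BB}, and quote only textbook facts.

\medskip
\textbf{Notation.} The field $\kk$ is algebraically closed. Subcategories are strictly full, and $\Ext^1$ is the Yoneda group. A universe is fixed, so that isomorphism classes of functors form sets. In Sections \ref{sec_collection} and \ref{sec_null} abelian categories and functors between them are $\kk$-linear. Section \ref{sec_functor} reads the same with or without this convention.

\section{Filtered objects and deformations of a fully faithful functor}\label{sec_functor}

We show that the kernel and the cokernel of a morphism inherit filtrations from its source and target. Then we recall the deformation functor and deduce Theorem B.

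\subsection{The spectral sequence of a morphism}~\\

Let $\zZ$ be an abelian category. A \emph{full abelian subcategory} $\aA\subset\zZ$ is one closed under finite direct sums, kernels and cokernels. It is abelian, and a sequence in $\aA$ is exact if and only if it is exact in $\zZ$. The essential image of a fully faithful exact functor is an example.

For $m\geq0$, let $\Ex_m(\aA)\subset\zZ$ consist of the objects $M$ with a filtration
\[
0=M_{-1}\subset M_0\subset\ldots\subset M_m=M,\qquad M_p/M_{p-1}\in\aA .
\]
The increasing union $\Ex(\aA)=\bigcup_m\Ex_m(\aA)$ is the \emph{extension closure} of $\aA$.

We use the spectral sequence $(E^r,d^r)_{r\geq0}$ of a complex $K$ in $\zZ$ with a finite filtration by subcomplexes \cite[Theorems 5.4.1 and 5.5.1]{Wei}. The terms of $E^0$ are those of the associated graded complex, and $E^{r+1}$ is the homology of $(E^r,d^r)$. For $r\gg0$, the terms of $E^r$ of total degree $i$ are the factors of the induced filtration on $H_i(K)$.

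\begin{PROP}\label{prop_abelian}
If $\aA\subset\zZ$ is a full abelian subcategory, then so are all $\Ex_m(\aA)$, and hence $\Ex(\aA)$.
\end{PROP}

\begin{proof}
Direct sums are filtered termwise. Let $g\colon M\to N$ be a morphism in $\Ex_m(\aA)$. Regard it as a complex in degrees $1$ and $0$, filtered by the subcomplexes
\[
(0\to N_0)\subset\ldots\subset(0\to N_m)\subset(M_0\to N)\subset\ldots\subset(M_m\to N).
\]
The terms of $E^0$ are the $m+1$ objects $M_p/M_{p-1}$ in total degree $1$, the $m+1$ objects $N_q/N_{q-1}$ in total degree $0$, and zeros. They lie in $\aA$. As $\aA$ is closed under kernels and cokernels, the terms of every page lie in $\aA$. Therefore $H_1=\ker g$ and $H_0=\coker g$ have filtrations with factors in $\aA$, and in each of them at most $m+1$ factors are non-zero.
\end{proof}

\begin{REM}
The convergence theorem can be bypassed, since the pages are explicit. Put
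\[
U_{p,q}=\frac{M_p\cap g^{-1}N_q}{M_{p-1}\cap g^{-1}N_q},\qquad
V_{p,q}=\frac{N_q+gM_p}{N_{q-1}+gM_p}.
\]
For $0\leq p,q\leq m$, the differential induced by $g$ fits into an exact sequence
\[
0\to U_{p,q-1}\to U_{p,q}\to V_{p-1,q}\to V_{p,q}\to0 .
\]
We start with $U_{p,m}=M_p/M_{p-1}$ and $V_{-1,q}=N_q/N_{q-1}$, and take these sequences in the order of increasing $p-q$. Each time the middle terms are known to lie in $\aA$, so the outer ones do too. We end with $U_{p,-1}$ and $V_{m,q}$, the factors of $\ker g$ and $\coker g$.
\end{REM}

\subsection{Categories under $\aA$ and the deformation functor}\label{ssec_def}~\\

Now fix an abelian category $\aA$. A \emph{category under} $\aA$ is an abelian category $\bB$ with an exact functor $Q_\bB\colon\aA\to\bB$. Given two of them, consider pairs $(T,\tau)$, where $T\colon\bB\to\cC$ is exact and $\tau\colon TQ_\bB\xrightarrow{\simeq}Q_\cC$. We identify $(T,\tau)$ with $(T',\tau')$ if some isomorphism $\psi\colon T\to T'$ satisfies $\tau'\circ\psi Q_\bB=\tau$, and write $[\bB,\cC]$ for the set of classes. With the composition of functors, these are the morphism sets of a category.

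Its full subcategory $\wt{\Fin}_\aA$ consists of those $\bB$ for which $Q_\bB$ is fully faithful and $\bB=\Ex(Q_\bB(\aA))$. If moreover $\bB=\Ex_m(Q_\bB(\aA))$ for some $m$, then $\bB$ belongs to $\Fin_\aA$.

An exact functor $\zeta\colon\aA\to\zZ$ makes $\zZ$ a category under $\aA$. Its \emph{non-commutative deformation functor} \cite[Section 6.1]{BB} is
\[
\ncDef_\zeta=[-,\zZ]\colon\Fin_\aA^{\mathrm{op}}\to\mathrm{Sets}.
\]
An object $\eE\in\wt{\Fin}_\aA$ \emph{ind-represents} it if $\ncDef_\zeta\simeq[-,\eE]$ and this functor is a filtered colimit of functors represented by objects of $\Fin_\aA$.

\subsection{Ind-representability over $\Fin_\aA$}~\\

For a fully faithful exact functor $\zeta\colon\aA\to\zZ$, consider the subcategories
\begin{equation}\label{eq_E}
\eE_m=\Ex_m(\zeta(\aA)),\qquad \eE=\Ex(\zeta(\aA))
\end{equation}
of $\zZ$. By Proposition \ref{prop_abelian} they are abelian, and $\zeta$ makes them categories under $\aA$.

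\begin{THM}\label{thm_B}
We have $\eE_m\in\Fin_\aA$ and $\eE\in\wt{\Fin}_\aA$. The inclusions $\eE_m\subset\eE\subset\zZ$ induce isomorphisms of functors on $\Fin_\aA$
\begin{equation}\label{eq_ind}
\varinjlim_m\,[-,\eE_m]\xrightarrow{\simeq}[-,\eE]\xrightarrow{\simeq}\ncDef_\zeta .
\end{equation}
Thus $\eE$ ind-represents $\ncDef_\zeta$.
\end{THM}

\begin{proof}
The filtration that puts an object in $\eE_m$ has all its terms in $\eE_m$. This gives the first claim.

Let $\bB\in\Fin_\aA$, say $\bB=\Ex_m(Q_\bB(\aA))$, and let $(T,\tau)$ represent an element of $[\bB,\zZ]$. The exact functor $T$ carries a filtration with factors in $Q_\bB(\aA)$ to one with factors in $\zeta(\aA)$. So it takes values in $\eE_m$. Let $\cC$ be either $\eE$ or $\eE_l$ with $l\geq m$. Since $\cC\subset\zZ$ is a full abelian subcategory, exactness and natural transformations mean the same in $\cC$ as in $\zZ$. Hence $[\bB,\cC]\to[\bB,\zZ]$ is bijective. These maps are natural in $\bB$, which proves \eqref{eq_ind}.
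\end{proof}

\section{Deformations of a simple collection}\label{sec_collection}

We specialise to $\aA=\modu\kk^n$, the category of finite dimensional $\kk^n$-modules. We show that the categories $\eE_m$ are Deligne finite, so that \eqref{eq_ind} restricts to $\Df_n$.

\subsection{The categories $\Df_n$ and $\wt{\Df}_n$}~\\

The full subcategory $\wt{\Df}_n\subset\wt{\Fin}_\aA$ consists of those $\bB$ in which all $\Hom$ and $\Ext^1$ spaces are finite dimensional and $Q_\bB(\aA)$ is the subcategory of semi-simple objects. All objects of such a $\bB$ have finite length. We write $\bB\in\Df_n$ if, in addition, $\bB$ has a projective generator $P$.

Note that $\Df_n\subset\Fin_\aA$. Indeed, $P$ lies in some $\Ex_m(Q_\bB(\aA))$. Every object of $\bB$ is the cokernel of a morphism $P^a\to P^b$, so it lies there too, by Proposition \ref{prop_abelian}.

A tuple $(Z_1,\ldots,Z_n)$ in $\zZ$ defines an exact functor $\zeta\colon\aA\to\zZ$, which sends the $i$-th simple module to $Z_i$. The functor $\ncDef_{(Z_1,\ldots,Z_n)}$ is the restriction of $\ncDef_\zeta$ to $\Df_n$. Ind-representability is defined as in Section \ref{ssec_def}, with $\Df_n\subset\wt{\Df}_n$ in place of $\Fin_\aA\subset\wt{\Fin}_\aA$.

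For the rest of this section, we assume that the collection is simple, and that
\[
e=\dim\Ext^1_\zZ(Z,Z)<\infty,\qquad\text{where } Z=Z_1\oplus\ldots\oplus Z_n.
\]
Then $\zeta$ is fully faithful, and we keep the notation \eqref{eq_E}.

\begin{LEM}\label{lem_length}
The categories $\eE_m$ and $\eE$ belong to $\wt{\Df}_n$.
\end{LEM}

\begin{proof}
Every non-zero object of $\eE$ contains some $Z_j$, and a non-zero morphism $Z_j\to Z_i$ is invertible. So the $Z_i$ are exactly the simple objects of $\eE$ and of $\eE_m$. By induction on length, $\Hom$ and $\Ext^1_\zZ$ between objects of $\eE$ are finite dimensional. The groups $\Ext^1$ computed in $\eE$ or $\eE_m$ are subspaces of the latter.
\end{proof}

\subsection{A projective generator of maximal length}~\\

For $M\in\eE$, let $\ell(M)$ be its length in $\eE$ and put $t(M)=\dim\Hom(M,Z)$. The two numbers agree when $M$ is semi-simple.

\begin{PROP}\label{prop_proj}
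The category $\eE_m$ has a projective generator.
\end{PROP}

\begin{proof}
An exact sequence $0\to S\to M\to N\to0$ in $\eE$, with $S$ semi-simple, gives an exact sequence
\begin{equation}\label{eq_hom}
0\to\Hom(N,Z)\to\Hom(M,Z)\to\Hom(S,Z)\to\Ext^1_\zZ(N,Z).
\end{equation}
The last term has dimension at most $e\,\ell(N)$. Hence $t(N)\leq t(M)$ and
\[
\ell(M)=\ell(N)+\ell(S)\leq(e+1)\,\ell(N)+t(M)-t(N).
\]
For $M\in\eE_m$ with $m>0$ we can take $S=M_0$ and $N\in\eE_{m-1}$. By induction,
\[
\ell(M)\leq(e+1)^m\,t(M)\qquad\text{for all }M\in\eE_m .
\]

Consider the objects $P\in\eE_m$ which surject onto $Z$ and have $t(P)=n$, such as $Z$ itself. Their lengths are bounded, so we can choose $P$ of maximal length.

Let $0\to Z_i\to M\to P\to0$ be exact in $\eE_m$. The object $M$ surjects onto $Z$ and is longer than $P$, so $t(M)>t(P)$. By \eqref{eq_hom}, some morphism $M\to Z_j$ is non-zero on $Z_i$. It is then invertible on $Z_i$, and the sequence splits. Thus $\Ext^1_{\eE_m}(P,-)$ vanishes on simple objects, hence on all objects, and $P$ is projective in $\eE_m$. As $P$ surjects onto every simple object, induction on length shows that it is a generator.
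\end{proof}

\subsection{Ind-representability over $\Df_n$}~\\

\begin{THM}\label{thm_A}
Let $(Z_1,\ldots,Z_n)$ be a simple collection in $\zZ$ with $\dim\Ext^1_\zZ(Z,Z)<\infty$. Its extension closure $\eE$ lies in $\wt{\Df}_n$ and ind-represents $\ncDef_{(Z_1,\ldots,Z_n)}$.
\end{THM}

\begin{proof}
By Lemma \ref{lem_length} and Proposition \ref{prop_proj}, $\eE\in\wt{\Df}_n$ and $\eE_m\in\Df_n$. Restrict \eqref{eq_ind} to the full subcategory $\Df_n\subset\Fin_\aA$.
\end{proof}

\section{The null-category as an extension closure}\label{sec_null}

We prove that every object of $\mathscr{A}_{f,C}$ is an iterated extension of the sheaves $\oO_{C_i}(-1)$. Theorem C then becomes a special case of Theorem A.

\subsection{Sheaves supported on a fiber}~\\

Let $f\colon X\to Y$ be a proper morphism of Noetherian $\kk$-schemes with fibers of dimension at most one and $R^1f_*\oO_X=0$. Fix a closed point $y\in Y$ with residue field $\kk$ and one-dimensional fiber $C$. Let $C_1,\ldots,C_n$ be the one-dimensional irreducible components of $C$, with the reduced structure.

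A coherent sheaf $F$ supported on $C$ lives on a thickening of $C$, which is proper over $\kk$ of dimension one. So $H^i(F)$ is finite dimensional and vanishes for $i\geq2$, and $R^if_*F$ is the skyscraper at $y$ with stalk $H^i(F)$. Therefore
\[
\mathscr{A}_{f,C}=\{F\in\Coh(X)\mid \Supp F\subset C,\ H^0(F)=H^1(F)=0\}.
\]
If two terms of a short exact sequence lie in $\mathscr{A}_{f,C}$, so does the third.

The bound on the fibers gives $R^if_*=0$ on $\Coh(X)$ for $i\geq2$ \cite[Corollaire 4.2.2]{EGA}. Hence $R^1f_*$ vanishes on all coherent quotients of $\oO_X$, and
\begin{equation}\label{eq_H1}
H^1(\oO_W)=0\quad\text{for every closed subscheme $W\subset X$ supported on $C$.}
\end{equation}
In particular, $C_i$ is an integral proper curve of arithmetic genus zero, that is, $C_i\simeq\mathbb{P}^1$. So $\oO_{C_i}(-1)\in\mathscr{A}_{f,C}$.

\subsection{Extending a sheaf by a point}~\\

Recall that, for a non-zero finitely generated module $M$ over a Noetherian local ring with residue field $\kk$, the least $i$ with $\Ext^i(\kk,M)\neq0$ is at most $\dim M$ \cite[Theorem 1.2.8, Proposition 1.2.12]{BH}. We write $\kk_x$ for the skyscraper at a closed point $x\in C$.

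\begin{LEM}\label{lem_point}
A non-zero $F\in\mathscr{A}_{f,C}$ has subsheaves $F''\subset F'$, both in $\mathscr{A}_{f,C}$, with $F'/F''\simeq\oO_{C_i}(-1)$ for some $i$.
\end{LEM}

\begin{proof}
Pick a closed point $x\in\Supp F$. The groups $\Ext^i_X(\kk_x,F)$ can be computed over the local ring of $x$. Since $\dim F_x\leq1$ and $\Hom(\kk_x,F)\subset H^0(F)=0$, there is a non-split extension
\[
0\to F\to G\to\kk_x\to0 .
\]
As $F$ has no cohomology, $H^0(G)\to H^0(\kk_x)=\kk$ is bijective. The section over $1$ generates a subsheaf $\oO_W\subset G$ which maps onto $\kk_x$. Here $W$ is a closed subscheme supported on $C$. We have $H^0(\oO_W)=\kk$, and $H^1(\oO_W)=0$ by \eqref{eq_H1}. So the ideal $F'=F\cap\oO_W$ of $x$ in $W$ has no cohomology.

The scheme $W$ is connected. If it had dimension zero, it would be $\Spec H^0(\oO_W)=\Spec\kk$, and $\oO_W\subset G$ would split the extension. Hence $W$ contains a curve $C_i$ passing through $x$. Restriction to $C_i$ maps $F'$ onto the ideal of $x$ in $C_i$, which is $\oO_{C_i}(-1)$. Let $F''$ be the kernel.
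\end{proof}

\begin{PROP}\label{prop_null}
The category $\mathscr{A}_{f,C}$ is the extension closure of $\oO_{C_1}(-1),\ldots,\oO_{C_n}(-1)$ in $\Coh(X)$.
\end{PROP}

\begin{proof}
It contains these sheaves and is closed under extensions. Conversely, for $F\in\mathscr{A}_{f,C}$, let $r(F)$ be the sum of the lengths of its stalks at the generic points of the $C_i$. If $F\neq0$, take $F''\subset F'$ as in Lemma \ref{lem_point}. The sheaves $F''$ and $F/F'$ lie in $\mathscr{A}_{f,C}$, and $r(F'')+r(F/F')=r(F)-1$. Induction on $r(F)$ finishes the proof.
\end{proof}

\subsection{Ind-representability by the null-category}~\\

\begin{THM}\label{thm_C}
The category $\mathscr{A}_{f,C}$ lies in $\wt{\Df}_n$, its simple objects are the $\oO_{C_i}(-1)$, and it ind-represents $\ncDef_{(\oO_{C_1}(-1),\ldots,\oO_{C_n}(-1))}$.
\end{THM}

\begin{proof}
Put $Z_i=\oO_{C_i}(-1)$ and $Z=\bigoplus Z_i$. We have $\Hom(Z_i,Z_i)=\kk$. For $i\neq j$, the image of a morphism $Z_i\to Z_j$ has finite support, so it is zero. Thus the collection is simple. The exact sequence
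\[
H^1(\mathcal{H}om(Z,Z))\to\Ext^1_X(Z,Z)\to H^0(\mathcal{E}xt^1(Z,Z))
\]
shows that $\Ext^1_X(Z,Z)$ is finite dimensional, because both sheaves involved are coherent and supported on $C$. Now apply Theorem \ref{thm_A} and Proposition \ref{prop_null}.
\end{proof}

\begin{REM}
If $\mathscr{A}_{f,C}$ has a projective generator, then it lies in $\Df_n$ and represents the deformation functor. For the contraction of a curve to a point, such a generator is obtained from Van den Bergh's bundles in \cite[Corollary 7.15]{BB}. We do not reprove this supplement, which is not needed for Theorems A, B and C.
\end{REM}

\end{document}
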